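\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\one{\mathbf 1}

\begin{document}

\title{On the gaps between sums with bounded integer coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_m(q)$ be the set of values at $q>1$ of the polynomials with coefficients in $\{0,1,\ldots,m\}$. Feng proved that its difference set is dense in $\R$ when $q<m+1$ and $q$ is not a Pisot number. We show that for all these pairs $(q,m)$, every $r$-neighbourhood of $X_m(q)$ itself has uniform density one in $[0,\infty)$. We also show that the powers $q^n$ can be replaced by any positive sequence with $\limsup u_n/(u_0+\cdots+u_{n-1})<1$: the subset sums of every tail have this property if and only if $\sum_n\|\xi u_n\|=\infty$ for all $\xi\ne0$. The constant $1$ is best possible.
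\end{abstract}

\section{Introduction}

Given $q>1$ and $m\in\N$, put
$$
X_m(q)=\left\{\sum_{i=0}^n\epsilon_iq^i:\ \epsilon_i\in\{0,1,\ldots,m\},\ n\ge0\right\},\qquad Y_m(q)=X_m(q)-X_m(q).
$$
Thus $Y_m(q)$ consists of the values at $q$ of the integer polynomials of height at most $m$. Feng \cite{Fe16} proved that $Y_m(q)$ is dense in $\R$ precisely when $q<m+1$ and $q$ is not a {\it Pisot number} (an algebraic integer $>1$ whose other conjugates lie in the open unit disc). We study a stronger property, which concerns $X_m(q)$ rather than its differences. Lebesgue measure is denoted by $|\cdot|$.

\begin{defin}
A set $X\subset[0,\infty)$ is \emph{almost dense} if for every $r>0$,
$$
\lim_{T\to\infty}\ \inf_{a\ge0}\ \frac{|(X+[0,r])\cap[a,a+T]|}{T}=1.
$$
\end{defin}

If $X$ is almost dense, then $X+[0,r]$ meets each of its translates, and so $X-X$ is dense in $\R$.

\begin{ques}\label{ques}
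For which $q$ and $m$ is $X_m(q)$ almost dense?
\end{ques}

If $q$ is a Pisot number (Garsia \cite{Ga62}) or $q\ge m+1$ (Erd\H{o}s and Komornik \cite{EK98}), then $0$ is isolated in $Y_m(q)$, so $X_m(q)$ is not almost dense. Our first result is that there are no other exceptions.

\begin{thm}\label{thm-q}
$X_m(q)$ is almost dense if and only if $q<m+1$ and $q$ is not a Pisot number.
\end{thm}

Question \ref{ques} belongs to the study of the gaps of $X_m(q)$, begun by Erd\H{o}s, Jo\'o and Komornik \cite{EJK90,EJK98}. Let $0=x_0<x_1<\cdots$ be the points of $X_m(q)$, and write
$$
\ell_m(q)=\liminf_{n\to\infty}(x_{n+1}-x_n),\qquad L_m(q)=\limsup_{n\to\infty}(x_{n+1}-x_n).
$$
By a result of Drobot \cite{Dr73}, the density of $Y_m(q)$ is equivalent to $\ell_m(q)=0$. So Feng's theorem says that some gaps are small. Theorem \ref{thm-q} says that the gap containing a random point of $[0,T]$ is small.

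\begin{cor}\label{cor-gap}
$\sum_{x_n\le T}(x_{n+1}-x_n)^2=o(T)$ as $T\to\infty$ if and only if $q<m+1$ and $q$ is not a Pisot number.
\end{cor}

Indeed, for $q<m+1$ all gaps are at most $1$ (\cite[Lemma 2.1]{EK98}). Separating the gaps longer than $2r$ from the others, we bound the sum by $2r(T+1)+2|[0,T+1]\setminus(X_m(q)+[0,r])|$. In the exceptional cases the gaps are bounded below, so the sum is not $o(T)$.

Feng's theorem followed partial results of Bugeaud \cite{Bu96}, Erd\H{o}s and Komornik \cite{EK98}, and Sidorov and Solomyak \cite{SS11}. Its proof depends on the theorem of Akiyama and Komornik \cite{AK13} on the accumulation points of $Y_m(q)$. Bandt and Meyer \cite{BM26} recently gave a direct Fourier-analytic proof of a weaker statement, with a larger bound on the coefficients. It is known that $\ell_m(q)=0$ forces $X_m(q)+[0,r]$ to contain arbitrarily long intervals (\cite[Lemma 2.2]{AK13}), but that argument does not show that they fill most of the half-line.

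Regarding the largest gaps, Feng \cite{Fe16} showed that $L_m(q)=0$ if $q<\sqrt{m+1}$ and $q^2$ is not a Pisot number. Komornik conjectured that $L_1(q)=0$ for all non-Pisot $q<(1+\sqrt5)/2$ (see \cite{AK13,Fe16}). We do not settle this conjecture. Theorem \ref{thm-q} proves it outside a subset of $[0,\infty)$ of density zero, and does so for every non-Pisot $q<2$. On this larger range an exceptional set is unavoidable, since $L_m(q)>0$ whenever $q\ge(m+\sqrt{m^2+4})/2$ (\cite{EK98}).

The arguments of \cite{Dr73,AK13,Fe16} use the inclusion $qY_m(q)\subset Y_m(q)$ in an essential way. We shall derive Theorem \ref{thm-q} from a result that involves no self-similarity. For a sequence $u=(u_n)_{n\ge0}$ of positive real numbers, repetitions being allowed, and for $N\ge0$, set
$$
X(u,N)=\left\{\sum_{n\in I}u_n:\ I\subset\{N,N+1,\ldots\}\mbox{ finite}\right\},\qquad Y(u,N)=X(u,N)-X(u,N),
$$
and
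$$
\tau(u)=\limsup_{n\to\infty}\frac{u_n}{u_0+\cdots+u_{n-1}}.
$$
Let $\|x\|$ be the distance from $x$ to $\Z$. The following is the main result of the paper.

\begin{thm}\label{thm-u}
Suppose that $\tau(u)<1$. Then the following statements are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\sum_{n=0}^\infty\|\xi u_n\|=\infty$ for every real $\xi\neq0$;
\item $X(u,N)$ is almost dense for every $N$;
\item $Y(u,N)$ is dense in $\R$ for every $N$.
\end{enumerate}
\end{thm}

\begin{rem}
The bound on $\tau(u)$ cannot be relaxed. If $u$ is non-decreasing and $\tau(u)>1$, then $X(u,0)$ is never almost dense, as it misses the intervals $(u_0+\cdots+u_{n-1},u_n)$. For the case $\tau(u)=1$, take $u_0=1$ and $u_{n+1}=2u_n+\alpha_n$, where $\alpha_n$ is alternately $1$ and $\sqrt2$. Then $u_n-\sum_{i<n}u_i=1+\sum_{i<n}\alpha_i$, so $\tau(u)=1$ and $Y(u,0)\cap(-1,1)=\{0\}$. Yet (i) holds, because $\|\xi u_n\|\to0$ forces both $\xi$ and $\xi\sqrt2$ to be integers.
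\end{rem}

Condition (i) is the real analogue of a condition introduced by Cassels \cite{Ca60} for complete sequences of integers. Bergelson and Simmons \cite{BS17} use such a condition together with three further disjoint subsequences, each having subset sums with bounded gaps. Under our hypothesis there may be no terms to spare: for $u_n=q^n$ with $(1+\sqrt5)/2<q<2$, deleting any infinite set of terms creates unbounded gaps.

To check (i) for powers we use Pisot's theorem (\cite{Pi38}, see also \cite{Sa63}): if $q>1$, $\xi\ne0$ and $\sum_n\|\xi q^n\|^2<\infty$, then $q$ is a Pisot number. This leads to a version of Theorem \ref{thm-q} for several bases.

\begin{cor}\label{cor-bases}
Let $m_1,\ldots,m_d\in\N$, and let $q_1,\ldots,q_d>1$ be not all Pisot numbers. Put $\kappa=\sum_{i=1}^dm_i/(q_i-1)$. If $\kappa>1$, then $X_{m_1}(q_1)+\cdots+X_{m_d}(q_d)$ is almost dense, and hence $Y_{m_1}(q_1)+\cdots+Y_{m_d}(q_d)$ is dense in $\R$. If $\kappa<1$, the former set is not almost dense.
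\end{cor}

To see this, let $u$ list the numbers $q_i^n$ in non-decreasing order, each taken $m_i$ times. The terms smaller than $T>1$ have sum at least $\kappa(T-1)$. Hence $\tau(u)\le1/\kappa$, and (i) holds by Pisot's theorem, so Theorem \ref{thm-u} applies when $\kappa>1$. If $\kappa<1$, Dirichlet's theorem gives arbitrarily large $T$ and exponents $n_i$ with $q_i^{n_i}=(1+o(1))T$ for all $i$. The sumset then has no point between $(\kappa+o(1))T$ and $(1-o(1))T$.

The case $d=1$ gives the sufficiency part of Theorem \ref{thm-q}. As an example with $d=2$, the set $Y_1(e)+Y_1(\pi)$ is dense in $\R$, although neither summand has a finite accumulation point.

Section \ref{S-2} contains the proof of Theorem \ref{thm-u}. It uses no result from \cite{AK13} or \cite{Fe16}, so it also gives a new proof of Feng's theorem. Section \ref{S-3} collects some remarks and questions.

\section{Approximate periods and the proof of Theorem \ref{thm-u}}\label{S-2}

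The substance of the theorem is the implication (i)$\Rightarrow$(ii). We shall show that the density of $X(u,0)+[0,r]$ is continuous in $r$, and that its increments are either zero or bounded below.

Until the end of Lemma \ref{lem-4} we assume $\tau(u)<1$ and (i). In particular $\sum_nu_n=\infty$. Fix $\eta\in(0,1/3)$ and $R>0$ such that
$$
u_n\le(1-3\eta)(R+u_0+\cdots+u_{n-1})\quad\mbox{for all }n\ge0.
$$
We split the indices into consecutive blocks $I_0,I_1,\ldots$. Put $S_0=R$. Given $S_k$, let $I_k$ be the shortest block, beginning at the first unused index, for which $v_k:=\sum_{n\in I_k}u_n\ge\eta S_k$, and put $S_{k+1}=S_k+v_k$. The last term of this block is at most $(1-3\eta)(1+\eta)S_k$. Therefore
\begin{equation}\label{e-size}
\eta S_k\le v_k\le(1-\eta)S_k,\qquad(1+\eta)S_k\le S_{k+1}\le2S_k.
\end{equation}
Fix $K\in\N$ with $\eta(1+\eta)^K\ge1$. The letter $C$ denotes constants depending only on $\eta$ and $K$.

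Let $D_k$ be the set of subset sums of $(u_n)_{n\in I_k}$, so that $\{0,v_k\}\subset D_k\subset[0,v_k]$. For $l>k$ write $D_{k,l}=D_k+\cdots+D_{l-1}$, and let $D_{k,k}=\{0\}$. The intervals $[0,S_i]$ and $v_i+[0,S_i]$ cover $[0,S_{i+1}]$ and overlap in length at least $\eta S_i$. Hence, by induction on $l\geq k$,
\begin{equation}\label{e-cover}
\begin{gathered}
\mbox{every interval }J\subset[0,S_l]\mbox{ with }0\le|J|\le\eta S_k\\
\mbox{lies in }a+[0,S_k]\mbox{ for some }a\in D_{k,l}.
\end{gathered}
\end{equation}

For $0<r\le R$, let $E_k=E_k(r)=D_{0,k}+[0,r]$. Then $E_k\subset[0,S_k]$, and $E_l=E_k+D_{k,l}$ for $l\ge k$. Define
\begin{align*}
d_k=d_k(r)&=\inf\left\{|E_k\cap J|/|J|:\ J\subset[0,S_k]\mbox{ an interval},\ |J|\ge\eta S_k/2\right\},\\
\Delta_k=\Delta_k(r)&=\max_{a\in D_{k,k+K}}|E_{k+K}\cap(a+[0,S_k])|-|E_k|.
\end{align*}
Note that $\Delta_k\ge0$ and $d_k\le|E_k|/S_k$. Our first lemma shows that overlapping copies of $E_k$ nearly coincide, since otherwise the density would grow without bound. Its assertion that the density exists is analogous to a theorem of Ruzsa \cite{Ru91} on subset sums of integers.

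\begin{lem}\label{lem-1}
For $0<r\le R$ the following hold.
\begin{enumerate}[\upshape(1)]
\item If $l\ge k$ and $J\subset[0,S_l]$ is an interval with $|J|\ge\eta S_k/2$, then $|E_l\cap J|\ge d_k|J|$.
\item $d_k$ increases to a limit $\phi(r)$, $|E_k|/S_k\to\phi(r)$, and $\sum_k\Delta_k/S_k<\infty$.
\item $\phi$ is non-decreasing and continuous on $(0,R]$, and $\phi(R)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), cut $J$ into intervals with lengths in $[\eta S_k/2,\eta S_k]$ and apply \eqref{e-cover} to each of them. Taking $l=k+1$ in (1) gives $d_{k+1}\ge d_k$.

Choose $K'>K$ with $\eta(1+\eta)^{K'-K}\ge8$, and put $l=k+K'$. Let $J\subset[0,S_l]$ be an interval with $|J|\ge\eta S_l/2$, so that $|J|\ge4S_{k+K}$. By \eqref{e-cover}, its midpoint lies in $b+[0,S_{k+K}]$ for some $b\in D_{k+K,l}$. Let $a$ attain the maximum in the definition of $\Delta_k$, and set $J_0=b+a+[0,S_k]$. Then $J_0\subset b+[0,S_{k+K}]\subset J$, and $J\setminus J_0$ consists of two intervals of length at least $S_{k+K}$. Applying (1) to these, and using $E_l\supset b+E_{k+K}$ on $J_0$, we get
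$$
|E_l\cap J|\ge d_k(|J|-S_k)+|E_k|+\Delta_k.
$$
As $|J|\le2^{K'}S_k$, it follows that
$$
d_{k+K'}-d_k\ge2^{-K'}\left(\Big(\frac{|E_k|}{S_k}-d_k\Big)+\frac{\Delta_k}{S_k}\right).
$$
The left side is summable in $k$ and both terms on the right are non-negative. This proves (2).

Every component of $E_k(r)$ has length at least $r$. Hence $|E_k(r)|\le|E_k(r')|\le(r'/r)|E_k(r)|$ for $r<r'$, and the same inequalities hold for $\phi$. Finally, $E_k(R)=[0,S_k]$ by \eqref{e-cover}. This proves (3).
\end{proof}

Now fix $0<r<r'\le R$ and put
$$
G_k=E_k(r')\setminus E_k(r),\qquad\chi_k=\one_{G_k},\qquad\delta=\phi(r')-\phi(r)=\lim_{k\to\infty}|G_k|/S_k.
$$
Let $f_k$ be the $v_k$-periodic function on $\R$ that equals $\chi_k$ on $[0,v_k)$. By Lemma \ref{lem-1}, the numbers
$$
\theta_k=\big(\Delta_k(r)+\Delta_k(r')+\Delta_{k+1}(r)+\Delta_{k+1}(r')\big)/S_k
$$
have a finite sum. With $k$ given, we write $F\approx F'$ on $J$ if the functions $F$ and $F'$ agree on $J$ outside a set of measure at most $C\theta_kS_k$.

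For $j\ge k$ define
$$
p_{j,k}=v_j-\sum_{i=k}^{j-1}v_i=S_k-(S_j-v_j),\qquad\Lambda_k=\{j\ge k:\ p_{j,k}>0\}.
$$
Since $S_j-v_j\ge\eta S_j$, we have
\begin{equation}\label{e-p}
p_{j,k}\le(1-\eta)S_k,\qquad k\in\Lambda_k\subset\{k,\ldots,k+K-1\}.
\end{equation}
Moreover $p_{k,k}=v_k$, and $p_{j,k}=p_{j,k+1}-v_k$ for $j>k$. Thus $\Lambda_k\setminus\{k\}$ consists of those $j\in\Lambda_{k+1}$ for which $p_{j,k+1}>v_k$. The next lemma shows that the remaining $j\in\Lambda_{k+1}$ give approximate periods of $f_k$.

\begin{lem}\label{lem-2}
For every $k\ge0$:
\begin{enumerate}[\upshape(1)]
\item $f_{k+1}\approx f_k$ on $[0,v_{k+1})$;
\item $f_k(\cdot+h)\approx f_k$ on $[0,v_k)$ whenever $h\in D_k$, or $h=p_{j,k+1}$ with $j\in\Lambda_{k+1}\setminus\Lambda_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $l\in\{k,k+1\}$, $0\le i\le K$ and $a\in D_{l,l+i}$. For both $r$ and $r'$ we have $a+E_l\subset E_{l+i}\subset E_{l+K}$. So by the definition of $\Delta_l$,
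\begin{equation}\label{e-copy}
\chi_{l+i}(\cdot+a)\approx\chi_l\quad\mbox{on }[0,S_l].
\end{equation}
Every $h$ in (2) lies in $[0,v_k]$, and we claim that it satisfies
\begin{equation}\label{e-per}
\chi_{k+1}(\cdot+h)\approx\chi_{k+1}\quad\mbox{on }[0,S_k].
\end{equation}
For $h\in D_k$, apply \eqref{e-copy} with $l=k$, $i=1$, first with $a=h$ and then with $a=0$. For $h=p_{j,k+1}$, write $h=v_j-b$ with $b=\sum_{k<i<j}v_i$. Both $v_j$ and $b$ lie in $D_{k+1,j+1}$, and $j-k\le K$ by \eqref{e-p}. If $s\in[0,S_k]$, then $s$ and $s+h$ lie in $[0,S_{k+1}]$. So \eqref{e-copy} with $l=k+1$ gives, on $[0,S_k]$,
$$
\chi_{k+1}(\cdot+h)\approx\chi_{j+1}(\cdot+h+b)=\chi_{j+1}(\cdot+v_j)\approx\chi_{k+1}.
$$
This proves \eqref{e-per}.

By \eqref{e-copy}, $\chi_{k+1}\approx\chi_k=f_k$ on $[0,v_k)$. Using \eqref{e-per} with $h=v_k$ at most $2/\eta$ times, we obtain $\chi_{k+1}\approx f_k$ on all of $[0,S_{k+1}]$. This contains (1), and together with \eqref{e-per} it gives (2).
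\end{proof}

The third lemma will bound the carries that arise when two expansions are added.

\begin{lem}\label{lem-3}
Let $N<M$, and let $(c_j)_{j\ge N}$ be real numbers with $c_j=0$ for $j\ge M$. Suppose that the sums $\pi_k=\sum_{j\in\Lambda_k}c_jp_{j,k}$ satisfy $|\pi_k|\le2S_k$ for $N\le k\le M$. Then $|c_j|\le B:=4\eta^{-3}$ for all $j$.
\end{lem}

\begin{proof}
Put $V_k=\sum_{j\in\Lambda_k}|c_j|p_{j,k}$. Fix $k$ with $N\le k<M$, and let
$$
\lambda=1-\frac{v_k}{(1-\eta)S_{k+1}}.
$$
By \eqref{e-size}, $\lambda>0$ and
\begin{equation}\label{e-lambda}
\lambda S_{k+1}=S_k-\frac{\eta v_k}{1-\eta}\le(1-\eta^2)S_k.
\end{equation}
For $j\in\Lambda_{k+1}$ write $p_j=p_{j,k+1}$ and $p_j'=\max\{p_j-v_k,0\}$. Since $0<p_j\le(1-\eta)S_{k+1}$, we have $p_j'\le\lambda p_j$. With all sums taken over $j\in\Lambda_{k+1}$,
$$
c_kv_k=\pi_k-\sum c_jp_j'=\pi_k-\lambda\pi_{k+1}+\sum c_j(\lambda p_j-p_j').
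$$
Consequently
$$
V_k=|c_k|v_k+\sum|c_j|p_j'\le|\pi_k|+\lambda|\pi_{k+1}|+\lambda V_{k+1}.
$$
By \eqref{e-lambda} this gives $V_k/S_k\le4+(1-\eta^2)V_{k+1}/S_{k+1}$. Since $V_M=0$, we get $V_k\le4\eta^{-2}S_k$ for $N\le k\le M$. Hence $|c_k|\le V_k/v_k\le4\eta^{-3}$.
\end{proof}

The last lemma is the only place where the full force of (i) is needed.

\begin{lem}\label{lem-4}
Let $N\ge0$ and $\varepsilon>0$. There is a probability measure $\nu$, supported on a finite subset of $\bigcup_{M>N}D_{N,M}$, such that for infinitely many $M$,
$$
\int_0^{v_M}\left|\int\chi_M(t+x)\,d\nu(x)-\delta\right|dt\le\varepsilon v_M.
$$
\end{lem}

\begin{proof}
Put $g_M=\chi_M-\delta\one_{[0,S_M]}$ and $d\sigma_M(\xi)=S_M^{-1}|\widehat{g_M}(\xi)|^2d\xi$, where $\widehat g(\xi)=\int g(t)e^{-2\pi i\xi t}dt$. Since $|g_M|\le1$, Plancherel's theorem gives $\sigma_M(\R)\le1$. The step function $g_M$ has at most $4S_M/r+2$ jumps, so
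$$
\int|e^{2\pi i\xi h}-1|^2\,d\sigma_M(\xi)=\frac1{S_M}\int|g_M(t+h)-g_M(t)|^2\,dt=O(|h|)
$$
uniformly in $M$. Averaging over $h\in[0,1/A]$ yields $\sigma_M(\{|\xi|\ge A\})=O(1/A)$. Thus the $\sigma_M$ are tight, and along a subsequence they converge weakly to a measure $\sigma$.

We first show that $\sigma(\{0\})=0$. Let $A_kg(t)=S_k^{-1}\int_t^{t+S_k}g$ and $e_M=\one_{E_M(r)}-\phi(r)\one_{[0,S_M]}$. The function $A_ke_M$ is bounded by $1$ in modulus and vanishes outside $[-S_k,S_M]$. By Lemma \ref{lem-1}, its integral is $o(S_M)$, and it is at least $d_k(r)-\phi(r)$ on $[0,S_M-S_k]$. So for fixed $k$,
$$
\int|A_ke_M|\le2(\phi(r)-d_k(r))S_M+o(S_M).
$$
The same is true with $r'$ in place of $r$, and $g_M$ is the difference of the two functions $e_M$. Also
$$
\int\Big(\frac{\sin\pi\xi S_k}{\pi\xi S_k}\Big)^2d\sigma_M(\xi)=\frac1{S_M}\int|A_kg_M|^2\le\frac1{S_M}\int|A_kg_M|.
$$
Passing to the limit gives $\sigma(\{0\})\le2(\phi(r)-d_k(r))+2(\phi(r')-d_k(r'))$, which tends to $0$ as $k\to\infty$.

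Next we recall the standard argument that $\Omega=\{\xi:\|\xi v_k\|\to0\}$ is countable. Suppose that $\xi\ne\xi'$ and that $\|\xi v_k\|,\|\xi'v_k\|<\eta/8$ for all $k\ge k_0$. Then $|\xi-\xi'|v_k$ avoids $[\eta/4,1/2]$ for $k\geq k_0$. It tends to infinity and grows by a factor at most $2/\eta$ at each step, so $|\xi-\xi'|v_{k_0}>1/2$. Hence $\Omega$ is contained in a countable union of uniformly discrete sets.

Let $\varepsilon'=\eta\varepsilon^2/3$. Choose a finite set $\Omega_0\subset\Omega\setminus\{0\}$ with $\sigma(\Omega\setminus\Omega_0)<\varepsilon'$. By dominated convergence there is $N'>N$ such that
$$
\int_{\R\setminus\Omega}\ \prod_{k=N}^{N'}\cos^2(\pi\xi v_k)\,d\sigma(\xi)<\varepsilon'.
$$
For $\xi\in\Omega_0$, every tail of $u$ has a subset sum $b$ with $\|\xi b\|\ge1/4$. Indeed, if no single term will do, write $\xi u_n\equiv\beta_n\pmod1$ with $|\beta_n|<1/4$. By (i), the $\beta_n$ of one sign have a divergent sum, and one of its partial sums has modulus in $[1/4,1/2)$. We may therefore choose subset sums $b_1,\ldots,b_s$ of $u$, with pairwise disjoint index sets lying beyond $I_{N'}$, such that $\prod_i\cos^2(\pi\xi b_i)<\varepsilon'$ for all $\xi\in\Omega_0$.

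Let $\nu$ be the law of the random sum in which each of $v_N,\ldots,v_{N'},b_1,\ldots,b_s$ is included independently with probability $1/2$. Then $|\widehat\nu|^2$ is the product of the two cosine products above, so $\int|\widehat\nu|^2d\sigma<3\varepsilon'$. For all large $M$ in our subsequence,
$$
\int\left|\int g_M(t+x)\,d\nu(x)\right|^2dt=S_M\int|\widehat\nu|^2d\sigma_M\le\eta\varepsilon^2S_M\le\varepsilon^2v_M.
$$
For large $M$ we have $g_M(t+x)=\chi_M(t+x)-\delta$ whenever $t\in[0,v_M)$ and $x\in\operatorname{supp}\nu$. The lemma now follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-u}]
We saw in the introduction that (ii) implies (iii). If $\xi\ne0$ and $\sum_n\|\xi u_n\|<\infty$, then for large $N$ we have $\|\xi y\|<1/4$ for all $y\in Y(u,N)$, so this set is not dense (cf.\ \cite[Section 3.1]{Fe16}). Thus (iii) implies (i).

Assume (i). As $\sum_nu_n=\infty$, every tail of $u$ satisfies the same hypotheses as $u$. So it suffices to prove that $X(u,0)$ is almost dense. We do this in three steps, keeping the notation above.

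\medskip
{\it Step 1}. Let $N<M$. We claim that there is a set $W\subset[0,v_M)$ with
\begin{equation}\label{e-W}
|W|\le C_0\,v_M\,|G_N|/S_N,\qquad C_0:=2\eta^{-2}(2B+1)^K,
\end{equation}
such that for every $x\in D_{N,M}$,
\begin{equation}\label{e-trans}
|\{t\in[0,v_M)\setminus W:\ t+x\in G_M\}|\le x+Cv_M\sum_{k\ge N}\theta_k.
\end{equation}
The point is that $W$ does not depend on $x$.

For $t\in[0,v_M)$ put $y_M(t)=t$, and for $k=M-1,\ldots,N$ let $y_k(t)\in[0,v_k)$ be the remainder of $y_{k+1}(t)$ modulo $v_k$. Inductively, $[0,v_M)$ is divided into $T_k$ intervals, each of which is translated by $y_k$ onto an interval of the form $[0,w)$. Here $T_M=1$ and $T_k\le T_{k+1}+v_M/v_k$, since an interval of length $w$ is cut into $\lceil w/v_k\rceil$ pieces. By \eqref{e-size}, $T_k\le\sum_{i\ge k}v_M/v_i\le2\eta^{-2}v_M/S_k$. Hence for Borel sets $A\subset\R$,
\begin{equation}\label{e-pull}
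|\{t\in[0,v_M):\ y_k(t)\in A\}|\le2\eta^{-2}v_M|A|/S_k.
\end{equation}
Let
$$
\Pi_k=\left\{\sum_{j\in\Lambda_k}n_jp_{j,k}:\ n_j\in\Z,\ |n_j|\le B\right\}.
$$
By \eqref{e-p}, $\Pi_k$ has at most $(2B+1)^K$ elements. We set
$$
W=\{t\in[0,v_M):\ y_N(t)\in G_N-\Pi_N\}.
$$
Then \eqref{e-W} follows from \eqref{e-pull}.

To prove \eqref{e-trans}, write $x=a_N+\cdots+a_{M-1}$ with $a_k\in D_k$, and put $s_k=\sum_{N\le i<k}a_i\in[0,S_k]$. The points $t\in[0,v_M)$ with $t+x\ge v_M$ have measure at most $x$, so we consider only those with $t+x<v_M$. For such $t$, set $c_j=0$ for $j\ge M$, and choose integers $c_{M-1},\ldots,c_N$ in turn so that
$$
z_k:=y_k(t)+s_k+\sum_{j\in\Lambda_k}c_jp_{j,k}\in[0,v_k)\qquad(N\le k\le M).
$$
This is possible because $z_M=t+x$ and $p_{k,k}=v_k$. Since $|z_k-y_k(t)-s_k|\le2S_k$, Lemma \ref{lem-3} gives $|c_j|\le B$ for all $j$. Thus
\begin{equation}\label{e-z}
z_k\in y_k(t)+s_k+\Pi_k.
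\end{equation}
Furthermore, $y_{k+1}(t)\equiv y_k(t)\pmod{v_k}$, and $p_{j,k+1}-p_{j,k}=v_k$ for $j>k$. It follows that $z_k\equiv z_{k+1}-h\pmod{v_k}$ for some $h$ in the set
$$
H_k=\left\{a_k+\sum_{j\in\Lambda_{k+1}\setminus\Lambda_k}n_jp_{j,k+1}:\ n_j\in\Z,\ |n_j|\le B\right\},
$$
which does not depend on $t$.

The set $H_k$ has at most $(2B+1)^K$ elements, each a signed sum of at most $1+KB$ of the numbers in Lemma \ref{lem-2}(2). Since $f_k$ is $v_k$-periodic, the quantity $\int_0^{v_k}|f_k(s+h)-f_k(s)|\,ds$ is even and subadditive in $h$. Also $v_{k+1}\le2v_k/\eta$. So by both parts of Lemma \ref{lem-2}, the set
$$
Z_k=\{z\in[0,v_{k+1}):\ f_{k+1}(z)\ne f_k(z-h)\mbox{ for some }h\in H_k\}
$$
has measure at most $C\theta_kS_k$. Call $t$ {\it bad} if
$$
y_{k+1}(t)\in Z_k-s_{k+1}-\Pi_{k+1}\quad\mbox{for some }N\le k<M.
$$
By \eqref{e-pull}, the bad points have measure at most $Cv_M\sum_{k\ge N}\theta_k$. If $t$ is not bad, then \eqref{e-z} shows that $z_{k+1}\notin Z_k$, and so $f_{k+1}(z_{k+1})=f_k(z_k)$, for $N\le k<M$. Hence
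$$
\chi_M(t+x)=f_M(z_M)=f_N(z_N)=\chi_N(z_N).
$$
If in addition $t+x\in G_M$, then $z_N\in G_N$. As $s_N=0$, \eqref{e-z} then gives $t\in W$. This proves \eqref{e-trans}.

\medskip
{\it Step 2}. We claim that either $\delta=0$ or $\delta\ge1/C_0$.

Given $N$ and $\varepsilon$, take $\nu$ from Lemma \ref{lem-4}. Let $M$ be one of the integers provided by that lemma, so large that $\operatorname{supp}\nu\subset D_{N,M}$. Integrating \eqref{e-trans} against $\nu$, we obtain
\begin{align*}
\delta(v_M-|W|)-\varepsilon v_M&\le\int_{[0,v_M)\setminus W}\int\chi_M(t+x)\,d\nu(x)\,dt\\
&\le\max(\operatorname{supp}\nu)+Cv_M\sum_{k\ge N}\theta_k.
\end{align*}
Divide by $v_M$, use \eqref{e-W}, and let $M\to\infty$ and then $\varepsilon\to0$. The result is
$$
\delta\left(1-C_0\frac{|G_N|}{S_N}\right)\le C\sum_{k\ge N}\theta_k.
$$
Letting $N\to\infty$ gives $\delta(1-C_0\delta)\le0$, which is the claim.

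\medskip
{\it Step 3}. The constant $C_0$ does not depend on $r$ and $r'$. So by Step 2, every increment $\phi(r')-\phi(r)$ with $0<r<r'\le R$ is either $0$ or at least $1/C_0$. By Lemma \ref{lem-1}(3), $\phi$ is continuous and $\phi(R)=1$. Hence $\phi(r)=1$, that is, $d_k(r)\to1$, for every $r\in(0,R]$. By Lemma \ref{lem-1}(1),
$$
|(X(u,0)+[0,r])\cap J|\ge d_k(r)|J|
$$
for every bounded interval $J\subset[0,\infty)$ with $|J|\ge\eta S_k/2$. Therefore $X(u,0)$ is almost dense.
\end{proof}

\section{Final remarks and open questions}\label{S-3}

\subsection{}
It is observed in \cite[Section 3.1]{Fe16} that the density theorem for $Y_m(q)$ implies a weak form of Pisot's theorem: if $\sum_n\|\xi q^n\|<\infty$ for some $\xi\ne0$, then $q$ is a Pisot number. Theorem \ref{thm-u} reverses this deduction. That weak form is the only arithmetic fact needed for Theorem \ref{thm-q}, and the conjugates of $q$ never enter our argument.

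Step 1 above can be viewed as a measure-theoretic substitute for Meyer's condition that $\Lambda-\Lambda$ be covered by finitely many translates of a discrete set $\Lambda$. The link between that condition and Pisot numbers goes back to Meyer \cite{Me72}; see also \cite{AK13,BM26}.

\subsection{}
The exceptional set of density zero in Theorem \ref{thm-q} can be needed even when $q<(m+\sqrt{m^2+4})/2$. For even $m$ it is easy to say exactly when it can be dropped:
$$
L_{2k}(q)=0\iff q<k+1\mbox{ and }q\mbox{ is not a Pisot number}.
$$
Suppose that the right side holds, and let $E=X_k(q)+[0,r]$. By Theorem \ref{thm-q}, $E$ meets $t-E$ for all large $t$, so $t\in X_{2k}(q)+[0,2r]$. (This direction also follows from Feng's theorem and \cite[Lemmas 2.2 and 2.4]{AK13}.) For the converse, the Pisot case is clear, so let $q\ge k+1$. Then $t_n=k(1+q+\cdots+q^{n-1})\le q^n-1$. Any $x\in X_{2k}(q)$ with $|x-t_n|<1$ is smaller than $q^n$, whence $x-t_n\in Y_k(q)\cap(-1,1)=\{0\}$. Thus $L_{2k}(q)\ge1$. The threshold $k+1$ is Baker's generalized golden ratio \cite{Ba14} for the digits $0,\ldots,2k$.

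Our method controls the large gaps only in measure and gives no rate. We have not been able to answer the following questions.

\begin{itemize}
\item Let $m=2k+1$, for which the generalized golden ratio is the positive root of $x^2=(k+1)(x+1)$. Is $L_m(q)=0$ for every non-Pisot $q$ below this root? For $k=0$ this is Komornik's conjecture.
\item Let $q<m+1$ be non-Pisot and $r>0$. Is there $c>0$ such that the set $[0,T]\setminus(X_m(q)+[0,r])$ has measure $O(T^{1-c})$?
\end{itemize}

\end{document}
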